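\documentclass{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\T{\mathbb T}\def\eps{\varepsilon}
\def\cH{\mathcal H}\def\cG{\mathcal G}\def\cK{\mathcal K}\def\cO{\mathcal O}
\def\cT{\mathcal T}\def\cQ{\mathcal Q}\def\dd{\mathsf d}

\title[Focusing NLKG on $\R^d\times\T$]{Scattering, blow-up and trapping for the
focusing NLKG on the waveguide $\R^d\times\T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing Klein--Gordon equation on $\R^d\times\T$, $1\le d\le4$, for all
mass-supercritical powers up to and including the energy-critical one. Below the
ground state energy we prove the sharp dichotomy between scattering and blow-up. For
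subcritical powers, and for the critical power when the ground state energy is below the
Euclidean one, we classify the solutions at the threshold and slightly above it. In each
time direction they scatter, blow up, or are trapped by the ground states. Near a ground
state the trapped data form a Lipschitz hypersurface, and all nine combinations of past
and future occur. We assume no symmetry of the data, no uniqueness or nondegeneracy of the
ground states, and no spectral condition.
\end{abstract}
\maketitle

\section{Introduction}

We consider real-valued solutions of
\begin{equation}\label{NLKG}
\partial_{tt}u-\Delta_{x,y}u+u=|u|^\alpha u,\qquad
\vec u(0):=(u,\partial_tu)(0)\in\cH:=H^1(X)\times L^2(X),
\end{equation}
on $X=\R^d\times\T$, where $\T=\R/L\mathbb Z$ has any length $L>0$ and
\begin{equation}\label{range}
d=1,\quad 4<\alpha<\infty,\qquad\text{or}\qquad 2\le d\le4,\quad \frac4d<\alpha\le\frac4{d-1}.
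\end{equation}
We call $\alpha=\frac4{d-1}$ \emph{critical} and the other powers \emph{subcritical}.
With $p=\alpha+2$, the conserved energy is
\[
E(\vec u)=\tfrac12\|\partial_tu\|_2^2+\tfrac12\|u\|_{H^1}^2-\tfrac1p\|u\|_p^p .
\]

In Euclidean space, Payne and Sattinger's potential well argument \cite{PS} separates global
existence from blow-up below the ground state energy. Ibrahim, Masmoudi and Nakanishi
\cite{IMN} proved that the global solutions scatter, using the method of Kenig and Merle
\cite{KM}. Solutions at the threshold were classified for the critical wave equation in
\cite{DM} and for the cubic Schr\"odinger equation in \cite{DR}. Nakanishi and Schlag
\cite{NS1,NS2} went above the threshold for the cubic Klein--Gordon equation in $\R^3$; see
\cite{KNS} for even solutions on the line. The works at and above the threshold use that the
ground state is unique and nondegenerate modulo symmetries.

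On product spaces, Hari and Visciglia \cite{HV} proved small data scattering for the
Klein--Gordon equation. Forcella and Hari \cite{FH} proved large data scattering on $X$ in the
defocusing subcritical case, and left the focusing and the critical problems open. For the
Schr\"odinger equation on $X$, see \cite{TV} in the defocusing case and \cite{Luo} for
focusing scattering below the ground state.

Our aim is to describe the focusing dynamics below, at and slightly above the ground state
energy. The main obstacle is that the ground states on $X$ are poorly understood. They may or
may not depend on $y$ (compare \cite{TTV}), and the linearization at the $y$-independent
solution gains extra kernel at certain lengths $L$. We know of no uniqueness or nondegeneracy
theorem valid for all $L$, so we avoid both properties.

Let $C_*$ be the best constant in $C_*\|\varphi\|_p^2\le\|\varphi\|_{H^1}^2$ on $X$, and put
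\[
\Lambda=C_*^{p/\alpha},\qquad m=\frac{\alpha}{2p}\Lambda,\qquad
\cG=\{Q\in H^1:\ \|Q\|_{H^1}^2=\|Q\|_p^p=\Lambda\}.
\]
The elements of $\cG$ are the \emph{ground states}. They are the nonzero stationary solutions
of least energy, and their energy is $m$. Write $\vec Q=(Q,0)$ and
$\dd(\vec u)=\inf_{Q\in\cG}\|\vec u-\vec Q\|_\cH$. In the critical case let $m_0$ be the
energy of the Aubin--Talenti function $W$ on $\R^{d+1}$; concentrating $W$ shows that
$m\le m_0$. In the subcritical case put $m_0=\infty$.

Let $U(t)$ be the free Klein--Gordon group on $\cH$. A solution \emph{scatters forward} if it
exists for all $t\ge0$ and $U(-t)\vec u(t)$ converges in $\cH$ as $t\to+\infty$. It
\emph{blows up forward} if its maximal time of existence is finite. The backward notions
are symmetric.

\begin{theorem}\label{below}
Assume \eqref{range} and $E(\vec u)<m$. If $\|u(0)\|_{H^1}^2<\Lambda$, then $u$ scatters in both
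time directions. Otherwise $u$ blows up in both time directions.
\end{theorem}

\begin{theorem}\label{main}
Assume \eqref{range} and $m<m_0$. Then $\cG\neq\emptyset$, and the following statements hold.
\begin{enumerate}
\item[(i)] Let $E(\vec u)=m$, where $u$ is not a ground state. If $\|u(0)\|_{H^1}^2<\Lambda$,
then in each time direction $u$ scatters or converges in $\cH$ to a ground state. If
$\|u(0)\|_{H^1}^2>\Lambda$, then in each direction $u$ blows up or converges in $\cH$ to a ground
state. Convergence never occurs in both directions. Every ground state is the limit of
solutions of both kinds.
\item[(ii)] For every small $\delta>0$ there is $\eps>0$ such that each solution with
$E(\vec u)<m+\eps$ does exactly one of the following forward in time: it scatters, it blows up,
or it is \emph{trapped}, meaning that it is global and $\dd(\vec u(t))\le\delta$ for all large $t$.
\item[(iii)] In a neighborhood of any $\vec Q$, $Q\in\cG$, the forward trapped data form a
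Lipschitz graph of codimension one. The data on one side scatter forward and those on the
other side blow up forward. All nine combinations of forward and backward behavior occur in
this neighborhood.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $m<m_0$ is automatic for subcritical powers, so Theorem \ref{main} then holds for
every $L$. For the critical power it holds when $L$ is small, because $y$-independent test
functions give $m\lesssim L$.

We do not treat the mass-critical power $\alpha=4/d$, nor energies $E\ge m$ in the critical case
with $m=m_0$. We do not determine the asymptotics of trapped solutions with $E>m$, and our
$\eps$ is not effective.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:str} contains the local theory. Section \ref{sec:prof} gives a profile
decomposition, with Euclidean profiles in the spirit of \cite{IP}. Section \ref{sec:crit}
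produces compact solutions, and Section \ref{sec:rig} analyzes them by a virial identity in $x$
alone. That such a virial functional detects the ground state was used for the Schr\"odinger
equation in \cite{Luo}. The idea of controlling a threshold solution by the time integral of
a defect comes from \cite{DM,DR}.

Two points differ from these works. First, our defect $D$ does not control the distance to
$\cG$ linearly, so modulation estimates are not available. We show instead that $D$ controls
$\partial_tu$ and the \emph{residual} of the elliptic equation, which is enough
(Lemma \ref{coercive}). Second, Section \ref{sec:above} deduces the dynamics above the
threshold from the dynamics at the threshold by compactness. This replaces the ejection and
one-pass arguments of \cite{NS1,NS2}. The hypersurface is then obtained from invariant cones,
as in \cite{BJ}.

\subsection{Notations}
Points of $X$ are $z=(x,y)$. We set $F(u)=|u|^\alpha u$ and note that $\alpha>1$. We write
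\[
\|\vec u\|^2=\|u\|_{H^1}^2+\|\partial_tu\|_2^2,\qquad h(u)=\|u\|_{H^1}^2/\Lambda,\qquad
S(I)=L^{\alpha+1}(I;L^{2\alpha+2}(X)).
\]
The $S$ norm of a free wave is that of its first component. The conserved momentum in $x$ is
$P=-\int\partial_tu\,\nabla_xu$. The Littlewood--Paley projections on $X$ to frequencies
$\langle\xi\rangle\sim2^k$ are $\Pi_k$, $k\ge0$.

\section{Strichartz estimates and local theory}\label{sec:str}

\begin{theorem}[{\cite[Theorem 2.1]{FH}}]\label{str}
Let $2<q<\infty$ and $r<\infty$ satisfy $\frac2q+\frac dr\le\frac d2$ and
$\frac1q+\frac{d+1}r\ge\frac{d-1}2$. If $(\partial_{tt}-\Delta+1)w=f$ on $\R\times X$, then
\[
\|\vec w\|_{L^\infty\cH}+\|w\|_{L^qL^r}\lesssim\|\vec w(0)\|+\|f\|_{L^1L^2}.
\]
\end{theorem}

Under \eqref{range}, the pairs $(\alpha+1,2\alpha+2)$ and $(p,p)$ are admissible. Moreover
\[
\|F(u)-F(v)\|_{L^1L^2}\lesssim(\|u\|_S+\|v\|_S)^\alpha\|u-v\|_S .
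\]
The usual contraction argument, which does not see the sign of the nonlinearity, gives the
following facts (compare \cite[Theorem 2.3, Lemma 4.1]{FH}).

Each datum has a unique maximal solution in $C(\cH)\cap S_{loc}$, with finite speed of
propagation. The existence time is uniform on compact sets of data. If the free evolution is
small in $S(I)$, so is the solution. Every free wave is the asymptote of a solution defined
near $+\infty$, and of one defined near $-\infty$. A solution scatters forward if and only if
its $S$ norm on its forward lifespan is finite. Also
\begin{equation}\label{Lp}
\|u\|_{L^p(I\times X)}\lesssim\|\vec u(0)\|+\|u\|_{S(I)}^{\alpha+1}\qquad(0\in I).
\end{equation}

\begin{lemma}[Stability]\label{stab}
For each $M$ there are $\eps_0,C>0$ with the following property. Let $0\in I$, and let $v$ solve
\eqref{NLKG} on $I$ with an error $f$ and $\|v\|_{S(I)}\le M$. Put
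$\vec w(t)=U(t)(\vec u(0)-\vec v(0))$. If $\|f\|_{L^1L^2}+\|w\|_{S(I)}\le\eps\le\eps_0$, then the
solution $u$ exists on $I$ and $\|u-v\|_{S(I)}+\|\vec u-\vec v-\vec w\|_{L^\infty\cH}\le C\eps$.
\end{lemma}

The second inequality below is the refined Sobolev inequality of \cite{GMO}.

\begin{lemma}\label{refined}
There is $\vartheta\in(0,1)$ such that, for free waves $v$, intervals $I$ and $\varphi\in H^1$,
\[
\|v\|_{S(I)}\lesssim\|\vec v(0)\|^{1-\vartheta}\|v\|_{L^\infty(I;L^p)}^\vartheta,\qquad
\|\varphi\|_p^p\lesssim\|\varphi\|_{H^1}^2\Big(\sup_k2^{-2k/\alpha}\|\Pi_k\varphi\|_\infty\Big)^\alpha .
\]
\end{lemma}

\begin{proof}
Interpolate $S$ between $L^\infty L^p$ and a space $L^qL^r$ with $(q,r)$ close to
$(\alpha+1,2\alpha+2)$. For subcritical $\alpha$, the conditions of Theorem \ref{str} are strict at
$(\alpha+1,2\alpha+2)$. For critical $\alpha$, the last condition is an equality both there and at
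$(\infty,p)$, hence also at $(q,r)$. In both cases $(q,r)$ is admissible.

Let $\beta$ be the supremum in the second inequality. For $s>0$, the part of $\varphi$ with
$2^{2k/\alpha}\beta\le cs$ is bounded by $s/2$. Hence $|\{|\varphi|>s\}|$ is at most $Cs^{-2}$ times
the squared $L^2$ norm of the remaining part. Integrate against $s^{p-1}\,ds$ and use
Plancherel's identity.
\end{proof}

\section{Profile decomposition theorem}\label{sec:prof}

A \emph{frame} is a sequence $(t_n,z_n,\mu_n)\in\R\times X\times(0,1]$ of one of two types. A
\emph{unit frame} has $\mu_n=1$. For it we set
$\cT_n\vec\varphi=U(-t_n)\vec\varphi(\cdot-z_n)$, $\vec\varphi\in\cH$. A \emph{small frame} has
$\mu_n\to0$ and is used only for the critical power. For it
$\vec\varphi\in\dot H^1\times L^2(\R^{d+1})$ and
\[
\cT_n\vec\varphi=U(-t_n)\Big[\chi(\cdot/\sqrt{\mu_n})
\big(\mu_n^{-2/\alpha}\varphi_0(\cdot/\mu_n),\ \mu_n^{-1-2/\alpha}\varphi_1(\cdot/\mu_n)\big)\Big](\cdot-z_n),
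\]
where $\chi\in C_c^\infty(\R^{d+1})$ equals $1$ near $0$. In both cases
$\|\cT_n\vec\varphi\|\to\|\vec\varphi\|$. In a small frame, $U(\mu_ns)$ converges after rescaling
to the Euclidean wave group, locally uniformly in $s$. Two frames are \emph{orthogonal} if
\[
|\log(\mu_n/\mu_n')|+\big(|t_n-t_n'|+\operatorname{dist}(z_n,z_n')\big)/\mu_n\to\infty .
\]

\begin{lemma}\label{decay}
Let $I_{n,T}=\{|t-t_n|\ge T\mu_n\}$. Then
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\|U(t)\cT_n\vec\varphi\|_{L^\infty(I_{n,T};L^p)\cap S(I_{n,T})}=0 .
\]
For orthogonal frames, $\cT_n^*\cT_n'\to0$ weakly. For other pairs of frames, a subsequence of
$\cT_n^*\cT_n'$ converges strongly to a unitary operator.
\end{lemma}

\begin{proof}
By density we may assume that $\vec\varphi$ has a smooth, compactly supported Fourier transform
vanishing near $\xi_x=0$. In a unit frame there are finitely many $y$-modes, and each decays
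like $|t-t_n|^{-d/2}$. In a small frame we may replace the cut-off by periodization in $y$, at a
cost $o(1)$ in $\cH$. There are then $O(1/\mu_n)$ modes. Each is $\mu_n^{1-2/\alpha}$ times an
oscillatory integral over $\R^d$ with phase
\[
\pm\mu_n^{-1}(t-t_n)\sqrt{|\xi_x|^2+c}+\text{(a linear function of $\xi_x$)},\qquad 0\le c\lesssim1 .
\]
Since $d\ge2$, this phase is curved in the angular directions, and van der Corput's lemma
applies. In both cases the wave has frequency $\sim1/\mu_n$ and is
$O(\mu_n^{-2/\alpha}(1+|t-t_n|/\mu_n)^{-1/2})$ in $L^\infty$. Lemma \ref{refined} gives the first claim.

For orthogonal frames, the inner product of two such test waves tends to zero. This follows
from disjoint frequency supports if the scales separate, from the decay above if the times
separate, and from spatial separation otherwise. If the frames are not orthogonal, their
relative parameters converge along a subsequence, which gives the last claim.
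\end{proof}

\begin{theorem}\label{lpd}
Let $\vec f_n$ be bounded in $\cH$. Along a subsequence there are pairwise orthogonal frames and
nonzero profiles $\vec\varphi^{\,j}$, $1\le j\le J^*$, with $0\le J^*\le\infty$, such that
\[
\vec f_n=\sum_{j\le J}\cT_n^j\vec\varphi^{\,j}+\vec r_n^{\,J},\qquad
\lim_{J\to J^*}\limsup_{n\to\infty}\|U(t)\vec r_n^{\,J}\|_{L^\infty L^p\cap S(\R)}=0 .
\]
In each frame, either $t_n^j=0$ for all $n$ or $t_n^j/\mu_n^j\to\pm\infty$. Put
$w_j=\|\varphi_0^j\|_p^p$ in the first case and $w_j=0$ in the second. Then
\begin{equation}\label{pyth}
\|\vec f_n\|^2=\sum_{j\le J}\|\vec\varphi^{\,j}\|^2+\|\vec r_n^{\,J}\|^2+o(1),\qquad
\|f_n\|_p^p\to\sum_jw_j .
\end{equation}
\end{theorem}

\begin{proof}
We follow \cite{BG}. Suppose that the current remainder satisfies
$\|U(t)\vec r_n\|_{L^\infty L^p}\ge a>0$. By Lemma \ref{refined} there are $t_n,z_n,k_n$ such that
the first component of $\Pi_{k_n}U(t_n)\vec r_n$ has size at least $c(a)2^{2k_n/\alpha}$ at $z_n$.
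If $k_n$ is bounded we take a unit frame. Otherwise Bernstein's inequality forces $\alpha$ to be
critical, and we take $\mu_n=2^{-k_n}$. In both cases
$\cT_n^*\vec r_n\rightharpoonup\vec\varphi$ along a subsequence, with $\|\vec\varphi\|\ge c'(a)$. If
$t_n/\mu_n$ converges, we absorb its limit into $\vec\varphi$ and take $t_n=0$.

The new remainder $\vec r_n-\cT_n\vec\varphi$ is weakly null after applying $\cT_n^*$, so the
squared norms decouple. By Lemma \ref{decay}, this weak nullity persists at later steps and
forces each new frame to be orthogonal to the previous ones. Since
$\sum\|\vec\varphi^{\,j}\|^2<\infty$, the sizes $a$ tend to zero, and Lemma \ref{refined} gives the
smallness in $S$.

Finally, profiles with $|t_n^j|/\mu_n^j\to\infty$ vanish in $L^p$ at time $0$. The others can be
approximated in $L^p$ by rescaled compactly supported functions, whose overlaps vanish by
orthogonality. This proves the second formula in \eqref{pyth}.
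\end{proof}

The \emph{nonlinear profile} $V^j$ solves \eqref{NLKG} for a unit frame, and
$\partial_{tt}V-\Delta V=F(V)$ on $\R^{d+1}$ for a small frame. It has data $\vec\varphi^{\,j}$ if
$t_n^j=0$. If $t_n^j/\mu_n^j\to\pm\infty$, it is asymptotic at $\mp\infty$ to the free wave with data
$\vec\varphi^{\,j}$. Its energy is $E^j=\frac12\|\vec\varphi^{\,j}\|^2-w_j/p$.

\begin{prop}\label{npd}
If every $V^j$ scatters in both directions, then the solutions $u_n$ with data $\vec f_n$ are
global for large $n$ and bounded in $S(\R)$.
\end{prop}

\begin{proof}
Let $v_n^j$ be the solution of \eqref{NLKG} with data $\cT_n^j\vec\varphi^{\,j}$. We claim that it is
global for large $n$ and that, up to an arbitrarily small error in $S(\R)$, it equals
\begin{equation}\label{bump}
(\mu_n^j)^{-2/\alpha}\,\psi\big((t-t_n^j)/\mu_n^j,\ (z-z_n^j)/\mu_n^j\big)
\end{equation}
for some fixed $\psi\in C_c^\infty$. For a unit frame this follows from Lemma \ref{stab}.

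For a small frame, drop the index $j$ and fix $T$. On $|t-t_n|\le T\mu_n$, take
$\psi=\chi(\cdot/R)V$ in \eqref{bump}. This function solves \eqref{NLKG} with an error that tends to
zero in $L^1L^2$ as $n\to\infty$ and then $R\to\infty$; the mass term contributes $O_{R,T}(\mu_n^2)$.
Let $\vec\varphi_\pm$ be the scattering states of $V$. For large $T$, the values of this function at
$t_n\pm T\mu_n$ are close in $\cH$ to $U(t_n\pm T\mu_n)\cT_n\vec\varphi_\pm$. By Lemma \ref{decay}, their
free evolutions are small in $S$ for $\pm(t-t_n)\ge T\mu_n$. If $t_n/\mu_n\to\pm\infty$, then
$\vec\varphi_\mp=\vec\varphi$, so the data also match at $t=0$. Lemma \ref{stab} and the small data
theory prove the claim.

By \eqref{bump} and orthogonality, $\||v_n^j|^\alpha v_n^k\|_{L^1L^2}\to0$ for $j\ne k$. Hence
$v_n=\sum_{j\le J}v_n^j$ solves \eqref{NLKG} with an error $o(1)$ in $L^1L^2$, and
\[
\limsup_n\|v_n\|_S^{\alpha+1}\le\sum_j\limsup_n\|v_n^j\|_S^{\alpha+1}.
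\]
The right side is finite, because all but finitely many terms are
$O(\|\vec\varphi^{\,j}\|^{\alpha+1})$ and $\alpha+1>2$. The bound does not depend on $J$, so Lemma
\ref{stab} applies for $J$ large.
\end{proof}

\section{The critical element}\label{sec:crit}

The Sobolev inequality reads $\|u\|_p^p\le\Lambda h^{p/2}$. It gives
\begin{equation}\label{well}
E(\vec u)\ge\tfrac12\|\partial_tu\|_2^2+\Lambda\Big(\frac h2-\frac{h^{p/2}}p\Big),
\end{equation}
and the last term has its maximum $m$ at $h=1$. So if $E\le m$ and $h=1$, then
$\vec u=\vec Q$ for some $Q\in\cG$. Ground states are bounded by elliptic regularity, so they are
solutions in our class. By uniqueness, the sets
\[
\cK^+=\{E\le m,\ h<1\},\qquad \cK^-=\{E\le m,\ h>1\}
\]
are invariant under the flow. For $h\le1$, the Sobolev inequality also gives
\begin{equation}\label{norms}
\frac{\alpha}{2p}\|\vec u\|^2\le E(\vec u),\qquad \|\vec u\|^2\le\Lambda+2(E(\vec u)-m).
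\end{equation}

For $M(t)=\|u(t)\|_2^2$, the equation gives
\begin{equation}\label{convex}
M''=(\alpha+4)\|\partial_tu\|_2^2+\alpha\Lambda(h-1)+2p(m-E).
\end{equation}

\begin{lemma}[Levine's argument \cite{Lev}]\label{levine}
No forward global solution has $M'(t)\ge c>0$ for all large $t$. In particular, solutions in
$\cK^-$ with $E<m$ blow up in both directions.
\end{lemma}

\begin{proof}
Otherwise $M\to\infty$. Since $\Lambda h\ge M$, \eqref{convex} gives
$MM''\ge(1+\frac\alpha4)M'^2$ for large $t$. Then $M^{-\alpha/4}$ is positive, concave and strictly
decreasing on a half-line, which is impossible. For the second claim use $M''\ge2p(m-E)$.
\end{proof}

\begin{lemma}\label{gap}
Let $m<m_0$. Then $\cG$ is nonempty and compact modulo translations. For each $\eta>0$ there are
$c_\eta,\eps_\eta>0$ such that $E<m+\eps_\eta$ and $\dd\ge\eta$ imply $|h-1|\ge c_\eta$. If in
addition $h>1$, then $M''\ge c_\eta$.
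\end{lemma}

\begin{proof}
Let $\|f_n\|_{H^1}^2\to\Lambda$ and $\|f_n\|_p^p\to\Lambda$, and apply Theorem \ref{lpd} to $(f_n,0)$.
We have
\[
\sum w_j=\Lambda,\qquad\sum\|\vec\varphi^{\,j}\|^2\le\Lambda,\qquad
w_j\le\Lambda(\|\vec\varphi^{\,j}\|^2/\Lambda)^{p/2}.
\]
Since $p>2$, there is exactly one profile, it has $t_n=0$, it attains equality in the last
inequality, and the remainder tends to zero. Equality is impossible in a small frame because
$m<m_0$. So a subsequence of $f_n$ converges to a ground state modulo translations.

If $h_n\to1$ and $\limsup E_n\le m$, then \eqref{well} gives $\|\partial_tu_n\|_2\to0$ and
$\|u_n\|_p^p\to\Lambda$. Hence $\dd(\vec u_n)\to0$, which proves the gap for $h$. The bound on
$M''$ follows from \eqref{convex} after decreasing $c_\eta$ and $\eps_\eta$.
\end{proof}

We call $E_*\in(0,m]$ a \emph{scattering level} if $E_*<m_0$ and every solution in $\cK^+$ with
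energy less than $E_*$ scatters in both directions. Small energies are scattering levels by
\eqref{norms}. We use the following theorem of Kenig and Merle \cite{KM}: in dimensions
$d+1=3,4,5$, a solution of the focusing critical wave equation with energy less than $m_0$ and
$\|\nabla V(0)\|_2<\|\nabla W\|_2$ is global and scatters in both directions.

\begin{prop}\label{PS}
Let $E_*$ be a scattering level. Let $u_n$ be solutions with
\[
\limsup E(\vec u_n)\le E_*,\qquad\limsup\|\vec u_n(0)\|^2\le\Lambda,
\]
whose $S$ norms on their forward lifespans are infinite or tend to infinity. Then, along a
subsequence, $\vec u_n(0)=\cT_n\vec\varphi+o(1)$ in $\cH$ for a unit frame with $t_n=0$ or
$t_n\to+\infty$. The nonlinear profile $V$ has $E(\vec V)\le E_*$, lies in $\cK^+$ or is a ground
state, and does not scatter forward. If the backward $S$ norms also tend to infinity, then
$t_n=0$ and $V$ does not scatter backward.
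\end{prop}

\begin{proof}
Apply Theorem \ref{lpd}. Each profile has $\|\vec\varphi^{\,j}\|^2\le\Lambda$, so
$E^j\ge\frac\alpha{2p}\|\vec\varphi^{\,j}\|^2$. By \eqref{pyth}, along a subsequence,
\[
\sum_jE^j+\tfrac12\lim_{J\to J^*}\lim_n\|\vec r_n^{\,J}\|^2\le E_* .
\]
A unit profile has $h(V^j)\le1$ at some time. This is clear if $t^j_n=0$. Otherwise it holds near
infinity, because $2m<\Lambda$. So $V^j$ lies in $\cK^+$ or is a ground state. In the same way a
small profile satisfies the hypotheses of Kenig and Merle, since $E^j\le E_*<m_0$ and
$\Lambda\le\|\nabla W\|_2^2$.

By Proposition \ref{npd}, some profile does not scatter. It must be a unit profile with
$E^j=E_*$. Thus it is the only profile, and the remainder tends to zero.

If $t_n\to-\infty$, then Lemma \ref{decay} and the small data theory would bound the forward $S$
norms of $u_n$. If $V$ scattered forward, Lemma \ref{stab} would bound them. The backward
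statements are symmetric.
\end{proof}

\begin{prop}\label{compact}
Let $E_*$ be a scattering level, and let $u$ be a solution in $\cK^+$ of energy $E_*$ that does not
scatter forward. Then $u$ is forward global, and there is a locally bounded function $x(t)$ such
that $\{\vec u(t,\cdot+x(t),\cdot):t\ge0\}$ is precompact in $\cH$. Moreover $P=0$.
\end{prop}

\begin{proof}
Let $s_n$ tend to the forward maximal time. By \eqref{norms}, Proposition \ref{PS} applies to
$u(s_n+\cdot)$ in both directions. So the orbit is precompact modulo translations, and $u$ is
forward global. Choose $x(t)$ so that $\{|x-x(t)|\le1\}$ carries a fixed positive amount of
$\|\vec u(t)\|^2$. This function has the stated properties.

A limit of translates of $\vec u(s_n)$ generates a solution $v$ on $\R$ with the same $E$ and $P$,
whose whole orbit is precompact modulo translations. No element of the closure of this orbit is
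zero. By compactness $\int_t^{t+1}\|v\|_p^p\ge c>0$ for all $t$, so $v\notin L^p(\R\times X)$.

If $P\neq0$, Lemma \ref{lorentz} gives a Lorentz transform $v'$ of $v$ that is a global solution
with energy less than $E_*$. By Lemma \ref{levine} it lies in $\cK^+$, so it scatters in both
directions. By \eqref{Lp}, $v'\in L^p(\R\times X)$. This is a contradiction, since Lorentz
transformations preserve that norm.
\end{proof}

\section{Rigidity}\label{sec:rig}

\subsection{The defect}
Put $\theta=\frac{d\alpha}{2p}\in(0,1)$ and
\[
K(u)=\|\nabla_xu\|_2^2-\theta\|u\|_p^p,\qquad N(u)=\|u\|_{H^1}^2-\|u\|_p^p .
\]
Define $A,B\ge0$ by $\|\nabla_xu\|_2^2=\theta\Lambda A$ and
$\|\partial_yu\|_2^2+\|u\|_2^2=(1-\theta)\Lambda B$, so that $h=\theta A+(1-\theta)B$. The numbers
\[
\sigma_1=\frac{\theta p}2-1=\frac{d\alpha}4-1,\qquad\sigma_2=\frac{(1-\theta)p}2
\]
are positive and have sum $\alpha/2$. The positivity of $\sigma_1$ is where $\alpha>4/d$ is used. We
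define the \emph{defect} by
\[
D(u)=1-\frac2\alpha(\sigma_1A+\sigma_2B).
\]
A direct computation gives
\begin{equation}\label{ident}
\frac{K(u)}{\theta p}+\frac12\|\partial_tu\|_2^2=mD(u)-(m-E).
\end{equation}
Apply the Sobolev inequality to $u(\mu x,y)$ and optimize in $\mu$. This gives
$\|u\|_p^p\le\Lambda A^{\sigma_1+1}B^{\sigma_2}$. With the arithmetic--geometric mean inequality we obtain
\begin{equation}\label{Klow}
K(u)\ge\theta\Lambda A(1-\Phi),\qquad\Phi:=A^{\sigma_1}B^{\sigma_2}\le(1-D)^{\alpha/2}.
\end{equation}

\begin{lemma}\label{Dpos}
On $\cK^+$ we have $D>0$, $K\ge0$ and $mD\ge m-E$.
\end{lemma}

\begin{proof}
Let $u\ne0$. Since $h<1$, the function $s\mapsto E(su,0)$ is increasing on $[0,1]$, so it is at most
$m$. Suppose $D(su)=0$ for some $s\in(0,1]$. Then \eqref{ident} and \eqref{Klow} force $K(su)=0$. As
$A(su)>0$, we get $\Phi=1$. Hence $A=B=1$ and $h(su)=1$, which is false. Since $D(0)=1$, it follows
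that $D(u)>0$. The other two claims follow from \eqref{Klow} and \eqref{ident}.
\end{proof}

For $R>0$ let
\[
\operatorname{ext}_R(\vec u)=\int_{|x|\ge R}|\partial_tu|^2+|\nabla u|^2+u^2+|u|^p .
\]

\begin{lemma}\label{coercive}
Let $\cO$ be a compact subset of the closure of $\cK^+$ on which $E=E_*>0$. There are
$\kappa,c,C>0$ such that, on $\cO$,
\begin{equation}\label{co1}
\|\partial_tu\|_2\le CD,\qquad K+\kappa\big(\|\partial_tu\|_2^2-N\big)\ge cD .
\end{equation}
For each $\eps>0$ there is $R_\eps$ such that, on $\cO$,
\begin{equation}\label{co2}
\operatorname{ext}_R(\vec u)\le\eps D+Ce^{-R}\qquad(R\ge R_\eps).
\end{equation}
The points of $\cO$ where $D=0$ are ground states.
\end{lemma}

\begin{proof}
\textbf{Step 1: $D\le D_0$, with $D_0$ small.} If $A=0$, then $u=0$ and $D=1$. So by compactness
$A\ge c$ in this region, and \eqref{Klow} gives $K\gtrsim D$. By \eqref{ident} and \eqref{Klow},
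\begin{equation}\label{key}
A(1-\Phi)+\frac p{2\Lambda}\|\partial_tu\|_2^2\le\frac\alpha2D .
\end{equation}
Thus $\Phi$ is close to $1$, and so $(A,B)$ is close to $(1,1)$. Near that point
\[
1-\Phi\ge\frac\alpha2D+c(A-B)^2-CD^2,\qquad |A-1|\lesssim D+|A-B| .
\]
When we insert these bounds in \eqref{key}, the terms $\frac\alpha2D$ cancel. We are left with
$(A-B)^2+\|\partial_tu\|_2^2\lesssim D^2+D|A-B|$. Therefore
\begin{equation}\label{linear}
\|\partial_tu\|_2+|A-1|+|B-1|+|h-1|\lesssim D .
\end{equation}

Let $\cQ(u)=\|u\|_{H^1}^2-C_*\|u\|_p^2\ge0$, so that $\|u\|_p^p=\Lambda(h-\cQ/\Lambda)^{p/2}$. Then
\[
m\ge E(u,0)\ge m-C(h-1)^2+c\,\cQ(u),
\]
and so $\cQ(u)\lesssim D^2$. In particular $|N|\lesssim D$. This proves \eqref{co1} in this region
for small $\kappa$. It also shows that $D=0$ only at ground states.

The functional $\cQ$ is nonnegative on all of $H^1$, and its derivative is Lipschitz on a ball of
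fixed radius about $u$. Moving in the direction of $-\cQ'(u)$ shows that
$\|\cQ'(u)\|^2_{H^{-1}}\lesssim\cQ(u)$. That is,
\begin{equation}\label{residual}
\big\|-\Delta u+u-C_*\|u\|_p^{-\alpha}F(u)\big\|_{H^{-1}}\lesssim D .
\end{equation}
Test this with $w^2u$, where $w=\min(1,e^{(|x|-R)/2})$. Since $|\nabla w|\le w/2$, for any $R_1$ we get
\[
\tfrac34\|wu\|_{H^1}^2\lesssim D\|wu\|_{H^1}+e^{R_1-R}+\|u\|^\alpha_{L^p(|x|\ge R_1)}\|wu\|_p^2 .
\]
By compactness we can fix $R_1$ so that the last term is absorbed. With \eqref{linear} this gives
\begin{equation}\label{agmon}
\operatorname{ext}_R(\vec u)\lesssim D^2+e^{-R}\qquad\text{when }D\le D_0 .
\end{equation}

\textbf{Step 2: $D\ge D_0$.} Here the first bound in \eqref{co1} is trivial, and $K\gtrsim A$ by
\eqref{Klow}. At the points of $\cO$ where $A=0$ we have $\|\partial_tu\|_2^2-N=2E_*>0$. This
quantity stays above $E_*$ near those points, and $K$ is bounded below away from them. So the
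second bound in \eqref{co1} holds for small $\kappa$.

Finally, given $\eps$, take $D_1=\min(D_0,c\eps)$. Where $D\le D_1$, \eqref{co2} follows from
\eqref{agmon}. Where $D\ge D_1$, compactness gives $\operatorname{ext}_R\le\eps D_1$ for large $R$.
\end{proof}

\subsection{The virial estimate}
\begin{prop}\label{rigid}
Let $E_*$ be a scattering level, and let $u$ be a solution in $\cK^+$ of energy $E_*$ that does not
scatter forward. Then $E_*=m$, the solution converges in $\cH$ to a ground state as
$t\to+\infty$, and it scatters backward.
\end{prop}

\begin{proof}
Take $x(t)$ from Proposition \ref{compact}, and let $\cO$ be the closure of the translated orbit.
Write $D(t)=D(u(t))$, and let $e_R(t)$ be $\operatorname{ext}_R$ of the translated solution. We claim
that for $0\le a<b$ and all $R\ge R_0$, with $R_0$ independent of $a$ and $b$,
\begin{equation}\label{star}
\int_a^bD\,dt\lesssim R\,\big(D(a)+D(b)\big)+(b-a)e^{-R}.
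\end{equation}

Translate so that $x(a)=0$. Put $\varrho=R+\sup_{[a,b]}|x(t)|$ and $\beta(x)=x\,\chi_0(x/\varrho)$,
where $\chi_0\in C_c^\infty(\R^d)$ equals $1$ on the unit ball. Then $\beta(x)=x$ on
$\{|x-x(t)|\le R\}$ for $t\in[a,b]$.

Let $\mathfrak e$ be the energy density, so that
$\partial_t\mathfrak e=\operatorname{div}(\partial_tu\nabla u)$. Since $P=0$,
\[
\frac d{dt}\int\beta\,\mathfrak e=O(e_R(t)),\qquad
\int\beta\,\mathfrak e=E_*x(t)+O(R)+O(\varrho\,e_R(t)).
\]
For $R\ge R_0$ the quantity $e_R$ is uniformly small. We deduce that
\begin{equation}\label{centre}
\varrho\lesssim R+\int_a^be_R\,dt .
\end{equation}

Next let
\[
Z(t)=-\int\partial_tu\,\big(\beta\cdot\nabla_xu+\tfrac12(\operatorname{div}\beta)u\big)+\kappa\int u\,\partial_tu .
\]
Then $|Z|\lesssim\varrho\|\partial_tu\|_2$. The virial identity, with $i,k$ ranging over the $x$
variables, is
\begin{align*}
Z'&=\int\Big(\partial_i\beta_k\,\partial_iu\,\partial_ku-\tfrac14(\Delta\operatorname{div}\beta)u^2
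-\frac\alpha{2p}(\operatorname{div}\beta)|u|^p\Big)+\kappa\big(\|\partial_tu\|_2^2-N\big)\\
&=K+\kappa\big(\|\partial_tu\|_2^2-N\big)+O(e_R).
\end{align*}
Integrate, and use \eqref{co1}, \eqref{centre} and $D\le1$. We obtain
\[
\int_a^bD\,dt\le CR\,\big(D(a)+D(b)\big)+C\int_a^be_R\,dt ,
\]
where $C$ does not depend on $R$, $a$ or $b$. Now \eqref{co2} with $\eps=1/(2C)$ proves \eqref{star}.

Take $R=2j$ in \eqref{star} on $[2^j,2^{j+1}]$. We find times $s_j$ in this interval with
$D(s_j)\lesssim j2^{-j}$. By Lemma \ref{Dpos}, $E_*=m$. A second application gives
$\int_{s_j}^{s_{j+1}}D\lesssim j^22^{-j}$. Hence $\int_0^\infty\|\partial_tu\|_2\,dt<\infty$ by
\eqref{co1}, and $u(t)$ converges in $L^2$.

The limit is not zero, since the translates of $u(s_j)$ accumulate at ground states. Therefore
$x(t)$ is bounded, the orbit itself is precompact, and $u(t)$ converges in $H^1$. Thus $D(t)\to0$
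and $\|\partial_tu\|_2\to0$, and the limit is a ground state.

Suppose that $u$ does not scatter backward either. Then the whole argument applies on $\R$ and
gives also times $s_j'\in[-2^{j+1},-2^j]$ with $D(s_j')\lesssim j2^{-j}$. By \eqref{star},
$\int_{s_j'}^{s_j}D\lesssim j^22^{-j}\to0$. This contradicts $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{below}]
When $E<m$, the value $h=1$ is excluded by \eqref{well}, and Lemma \ref{levine} treats $h>1$. Let
$E_c$ be the supremum of the scattering levels, and suppose $E_c<m$. Then $E_c$ is itself a
scattering level, and there are non-scattering solutions in $\cK^+$ whose energies tend to $E_c$.
After reversing time if necessary, Proposition \ref{PS} gives a solution in $\cK^+$ of energy
$E_c$ that does not scatter forward. Proposition \ref{rigid} then gives $E_c=m$, a contradiction.
\end{proof}

\section{Dynamics at and above the threshold}\label{sec:above}

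From now on $m<m_0$. By Theorem \ref{below}, $m$ is a scattering level.

\subsection{The flow near the ground states}
A ground state has constant sign, by the maximum principle applied to the minimizer $|Q|$. Let
$L_Q=-\Delta+1-(\alpha+1)|Q|^\alpha$. We have $\langle L_QQ,Q\rangle<0$. Minimality of $Q$ gives
$\langle L_Qv,v\rangle\ge0$ when $\int F(Q)v=0$. So $L_Q$ has exactly one negative eigenvalue
$-\omega_Q^2$, and it is simple. Let $\rho_Q$ be the $L^2$-normalized eigenfunction with the sign
of $Q$. Then
\begin{equation}\label{sign}
\langle Q,\rho_Q\rangle_{H^1}=\int F(Q)\rho_Q>0 .
\end{equation}
Put
\[
Y_Q^\pm=(\rho_Q,\pm\omega_Q\rho_Q),\qquad
\lambda_Q(v_0,v_1)=\tfrac12\int(v_0+\omega_Q^{-1}v_1)\rho_Q ,
\]
and let $U_Q(t)$ be the flow of $\partial_{tt}v+L_Qv=0$. By the spectral theorem, for $t\ge0$,
\begin{equation}\label{split}
U_Q(t)\vec v=e^{\omega_Qt}\lambda_Q(\vec v)Y_Q^++O\big((1+t)\|\vec v\|\big).
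\end{equation}
This holds whatever the kernel of $L_Q$ is. The objects $\omega_Q$, $Y_Q^\pm$, $\lambda_Q$ depend
continuously on $Q$. Since $\cG$ is compact modulo translations, this continuity and all the
constants are uniform, and $\omega_Q$ and \eqref{sign} are bounded below.

Let $\Psi_t$ be the nonlinear flow. Since $\alpha>1$, we have
$|F'(u)-F'(Q)|\lesssim(|u|+|Q|)^{\alpha-1}|u-Q|$. Theorem \ref{str}, applied on short subintervals,
then gives the following. For each $T$ there are $r_T,C_T>0$ such that, if $\vec a$ and $\vec b$ lie
within $r\le r_T$ of $\vec Q$ and $|t|\le T$, then
\begin{equation}\label{lin}
\begin{gathered}
\|\Psi_t\vec a-\Psi_t\vec b\|\le C_T\|\vec a-\vec b\|,\\
\|\Psi_t\vec a-\Psi_t\vec b-U_Q(t)(\vec a-\vec b)\|\le C_Tr\|\vec a-\vec b\|.
\end{gathered}
\end{equation}
In particular, for small $\delta$, a solution with $\dd\le\delta$ on its forward lifespan is forward
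global. It does not scatter, by \eqref{Lp}, because $\|u(t)\|_p$ is bounded below.

\subsection{Leaving the ground states}
We abbreviate $\dd(t)=\dd(\vec u(t))$ and $h(t)=h(u(t))$.

\begin{prop}\label{exit}
For every small $\delta>0$ there are $\eta\in(0,\delta)$ and $\eps>0$ with the following property.
Suppose that $E(\vec u)<m+\eps$, $\dd(t_0)\le\eta$ and $\dd(t_1)\ge\delta$, with $t_0<t_1$. Then $u$
scatters forward if $h(t_1)<1$, and blows up forward if $h(t_1)>1$.
\end{prop}

\begin{proof}
We always take $\eps\le\eps_\eta$, with $\eps_\eta$ from Lemma \ref{gap}. We may assume that $t_0$ is
the last time before $t_1$ at which $\dd=\eta$. Then $h-1$ has constant sign on $[t_0,t_1]$. Let
$t_2$ be the first time after $t_0$ at which $\dd=\delta$. By \eqref{lin}, $t_2-t_0\to\infty$ as
$\eta\to0$, uniformly in $u$.

\emph{Case $h>1$.} We have $|M'|\le C\dd$ where $\dd\le1$, and $M''\ge c_\eta$ on $[t_0,t_1]$. By
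\eqref{lin}, $\dd\ge c\delta$ on $[t_2-1,t_2]$. So for small $\eps$ we have $M''\ge c_{c\delta}$ there.
Thus $M'(t_2)\ge c_{c\delta}-C\eta>C\eta$ if $\eta$ is small. After $t_2$, the function $M'$ increases
as long as $\dd\ge\eta$, and this prevents $\dd$ from returning to $\eta$. Hence $M'\ge M'(t_2)>0$ on
the rest of the lifespan, and $u$ blows up by Lemma \ref{levine}.

\emph{Case $h<1$.} Suppose that there are counterexamples $u_n$ with $\eta_n,\eps_n\to0$, and
translate time so that $t_2=0$. By \eqref{norms}, $\|\vec u_n(0)\|^2\le\Lambda+o(1)$. The forward $S$
norms are infinite. The backward ones tend to infinity by \eqref{Lp}, because $\|u_n(t)\|_p\ge c$
on $[t_0,0]$ and $t_0\to-\infty$.

By Proposition \ref{PS}, $\vec u_n(0)$ converges modulo translations to the datum of a solution
$V$ that scatters in neither direction. Since $\dd(\vec V(0))=\delta$, it is not a ground state, so
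it lies in $\cK^+$. By Theorem \ref{below} its energy is $m$. This contradicts Proposition
\ref{rigid}.
\end{proof}

\begin{prop}\label{far}
For every $\eta>0$ there is $\eps>0$ such that a solution with $E(\vec u)<m+\eps$ and $\dd\ge\eta$ on
its forward lifespan scatters or blows up forward.
\end{prop}

\begin{proof}
Take $\eps\le\eps_\eta$, so that $h-1$ has constant sign. If $h>1$, then $M''\ge c_\eta$ and Lemma
\ref{levine} applies.

Suppose that there are non-scattering solutions $u_n$ with $h<1$ and $\eps_n\to0$. Take $t_n$, $z_n$
and $V$ from Proposition \ref{PS}. Either $V$ is a ground state, or it converges to one by
Proposition \ref{rigid}. Choose $s\ge0$ with $\dd(\vec V(s))<\eta/2$. By Lemma \ref{stab},
$\vec u_n(t_n+s,\cdot+z_n)\to\vec V(s)$. Since $t_n+s\ge0$ for large $n$, this contradicts
$\dd\ge\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Take $\eta$ from Proposition \ref{exit}, and $\eps$ small enough for both propositions. A solution
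that neither scatters nor blows up comes within $\eta$ of $\cG$, by Proposition \ref{far}. By
Proposition \ref{exit} it then has $\dd<\delta$ at all later times. The three alternatives exclude
each other, as noted after \eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Lemma \ref{gap} gives $\cG\ne\emptyset$, and Proposition \ref{rigid} treats $\cK^+$.

Let $u$ be a forward global solution in $\cK^-$ with $E=m$. By \eqref{convex}, $M''>0$. By Lemma
\ref{levine}, $M'<0$ at all times. The same lemma, with time reversed, shows that $u$ blows up
backward. Also $\int_0^\infty M''\le-M'(0)$, so $\int_0^\infty(h-1)\,dt<\infty$. Hence
$\liminf\dd(t)=0$ by Lemma \ref{gap}. Proposition \ref{exit}, applied for every small $\delta$, gives
$\dd(t)\to0$. Then \eqref{well} gives $\|\partial_tu\|_2\lesssim h-1$ for large $t$, so $u(t)$ converges
in $L^2$. Since $\dd(t)\to0$ and $\cG$ is compact modulo translations, $\vec u(t)$ converges in
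$\cH$ to a ground state.

It remains to construct converging solutions. Fix $Q$ and write $\omega=\omega_Q$. Let
$\mathcal N(\vec v)=\Psi_1(\vec Q+\vec v)-\vec Q-U_Q(1)\vec v$. For small $r\ne0$, consider
\[
\vec v_j=re^{\omega j}Y_Q^++\sum_{i<j}U_Q(j-1-i)\,\mathcal N(\vec v_i),\qquad j\le0 .
\]
By \eqref{split} and \eqref{lin}, the right side is a contraction on the set
$\sup_je^{-\omega j}\|\vec v_j\|\le2|r|\|Y^+_Q\|$. The fixed point satisfies
$\vec Q+\vec v_{j+1}=\Psi_1(\vec Q+\vec v_j)$ and $\vec v_0=rY_Q^++O(r^2)$. It defines a solution that
converges to $\vec Q$ as $t\to-\infty$, so its energy is $m$. By \eqref{sign}, $h-1$ has the sign of
$r$. Time reversal gives the solutions converging as $t\to+\infty$.
\end{proof}

\subsection{The separating hypersurface}
Let $\gamma=3\sup_Q\|Y_Q^+\|$, and define the cones
\[
\mathcal C_Q=\{\vec v\ne0:\ \|\vec v\|\le\gamma|\lambda_Q(\vec v)|\}.
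\]

\begin{lemma}\label{cone}
For every small $\delta$ there is $r>0$ with the following property. Let $\vec u(0)$ and
$\vec u\,'(0)$ lie within $r$ of $\vec Q$, and suppose that $\dd(\vec u(t))\le\delta$ for all $t\ge0$.
Let $\vec w_0=\vec u\,'(0)-\vec u(0)\in\mathcal C_Q$. Then $u'$ blows up forward if
$\lambda_Q(\vec w_0)>0$, and scatters forward if $\lambda_Q(\vec w_0)<0$.
\end{lemma}

\begin{proof}
We choose constants in the following order: $\zeta$ small, $T$ large, $r_0$ small, $\delta\ll r_0$, and
$r\ll\delta$. Put $Q_0=Q$, and choose $Q_j\in\cG$ with $\|\vec u(jT)-\vec Q_j\|\le2\delta$. By
\eqref{lin}, $\|Q_{j+1}-Q_j\|_{H^1}\lesssim_T\delta$. Let $\vec w_j=\vec u\,'(jT)-\vec u(jT)$ and
$\lambda_j=\lambda_{Q_j}(\vec w_j)$.

Suppose that $\vec w_j\in\mathcal C_{Q_j}$ and $\|\vec w_j\|\le r_0$. By \eqref{split} and \eqref{lin},
\[
\vec w_{j+1}=e^{\omega_{Q_j}T}\lambda_j\big(Y_{Q_j}^++\vec e\,\big),\qquad
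\|\vec e\,\|\lesssim(1+T)e^{-\omega_{Q_j}T}+C_Tr_0 .
\]
With our choice of constants and the uniform continuity in $Q$, this gives
\begin{equation}\label{aligned}
\lambda_{j+1}/\lambda_j\ge2,\qquad
\|\vec w_{j+1}-\lambda_{j+1}Y^+_{Q_{j+1}}\|\le\zeta|\lambda_{j+1}| .
\end{equation}
In particular $\vec w_{j+1}\in\mathcal C_{Q_{j+1}}$.

So there is a first $j\ge1$ with $\|\vec w_j\|>r_0$. For this $j$ we have $\|\vec w_j\|\le C_Tr_0$ and
$|\lambda_j|\ge r_0/\gamma$. By \eqref{aligned},
\[
\Lambda\big(h(u'(jT))-1\big)=2\lambda_j\big(\langle Q_j,\rho_{Q_j}\rangle_{H^1}+O(\zeta)\big)+O(\delta+C_T^2r_0^2).
\]
By \eqref{sign}, the right side has the sign of $\lambda_0$ and modulus at least $cr_0$. Thus
$\dd(\vec u\,'(jT))\ge c'r_0\ge\delta$. If $r$ is small, then $u'$ satisfies the other hypotheses of
Proposition \ref{exit}, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
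Fix $Q$ and drop it from the notation. For small $s>0$, consider the data
\[
\vec Q+\lambda Y^++\vec w,\qquad|\lambda|\le s,\quad\vec w\in\ker\lambda_Q,\quad\|\vec w\|\le s\|Y^+\| .
\]
By Proposition \ref{exit}, each such solution either has $\dd\le\delta$ for all $t\ge0$, or reaches
$\dd>\delta$. In the second case it scatters or blows up, according to the sign of $h-1$ at that
time. By continuous dependence on the data, the scattering data and the blow-up data form
disjoint relatively open sets.

Apply Lemma \ref{cone} with $u=Q$. It shows that the data with $\lambda=s$ blow up and those with
$\lambda=-s$ scatter. So for each $\vec w$ there is a value $\lambda=g(\vec w)$ whose solution is
trapped. Apply Lemma \ref{cone} again, with this solution as $u$. The data with
$\lambda>g(\vec w)$ blow up, and those with $\lambda<g(\vec w)$ scatter. The difference of two
trapped data cannot lie in $\mathcal C_Q$. Hence
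\[
g(0)=0,\qquad|g(\vec w)-g(\vec w\,')|\le\frac{\|\vec w-\vec w\,'\|}{2\|Y^+\|}.
\]

Finally, restrict to the square $\vec Q+\lambda_+Y^++\lambda_-Y^-$, $|\lambda_\pm|\le s$. The forward
trapped data form a curve $\lambda_+=g_0(\lambda_-)$, where $g_0(0)=0$ and $g_0$ is
$\frac12$-Lipschitz. Time reversal exchanges $Y^+$ and $Y^-$, so the backward trapped data form the
curve $\lambda_-=g_0(\lambda_+)$. The two curves meet only at the origin. They divide the square
into four regions, four arcs and one point, and these realize the nine combinations.
\end{proof}

\appendix
\section{Lorentz transformations}

As in \cite{KM,IMN}, we reduce the energy by a boost. Only boosts in $x$ are available on $X$.

\begin{lemma}\label{lorentz}
Let $u$ be a global solution of \eqref{NLKG}. For $|c|<1$ and $\Gamma=(1-c^2)^{-1/2}$, let
\[
u'(t,x,y)=u\big(\Gamma(t+cx_1),\ \Gamma(x_1+ct),\ x_2,\dots,x_d,\ y\big).
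\]
Then $u'$ is a global solution, and $E(\vec u\,')=\Gamma(E(\vec u)-cP_1)$. In particular, if
$P\ne0$, a rotation in $x$ followed by a small boost lowers the energy.
\end{lemma}

\begin{proof}
First let $w$ solve the linear equation with data in $\cH$ and a source $f\in L^1L^2$. The energy
flux through a spacelike hyperplane is coercive. So the energy inequality and density show that
the boost $w'$ belongs to $C(\R;\cH)$. By Duhamel's formula, $w$ is an integral of free waves,
each restricted to a half-space in time, whose norms have integral at most
$\|\vec w(0)\|+\|f\|_{L^1L^2}$. The boost of a free wave is a free wave of comparable norm. Theorem
\ref{str} and Minkowski's inequality therefore give $w'\in S(\R)$.

Now fix $T$ and let $\Omega=\{|t|\le T+|c||x|\}$. For large $R$, finite speed of propagation shows
that $u$ agrees with a small global solution on $\{|x|\ge R+|t|\}$. The rest of $\Omega$ lies in a
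bounded time interval. Hence $f=1_\Omega F(u)\in L^1L^2$. The set $\Omega$ contains the domain of
dependence, down to $t=0$, of each of its points. So $u$ agrees on $\Omega$ with the linear solution
having source $f$ and data $\vec u(0)$. Since $T$ is arbitrary, $u'\in C(\R;\cH)\cap S_{loc}$, and
$u'$ solves \eqref{NLKG}.

The formula for the energy follows by integrating the local conservation laws of energy and
momentum between $\{t=0\}$ and $\{t=cx_1\}$. This is justified by smooth approximation of the
data and of $f$, because $f\,\nabla_{t,z}u$ is integrable on that region.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} H. Bahouri, P. G\'erard, \emph{High frequency approximation of solutions to critical
nonlinear wave equations}, Amer. J. Math. 121 (1999).
\bibitem{BJ} P. Bates, C. Jones, \emph{Invariant manifolds for semilinear partial differential
equations}, Dynamics Reported 2 (1989).
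\bibitem{DM} T. Duyckaerts, F. Merle, \emph{Dynamics of threshold solutions for energy-critical
wave equation}, Int. Math. Res. Pap. (2008).
\bibitem{DR} T. Duyckaerts, S. Roudenko, \emph{Threshold solutions for the focusing 3D cubic
Schr\"odinger equation}, Rev. Mat. Iberoam. 26 (2010).
\bibitem{FH} L. Forcella, L. Hari, \emph{Large data scattering for the defocusing NLKG on
waveguide $\R^d\times\T$}, arXiv:1709.03101.
\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees},
S\'eminaire EDP, \'Ecole Polytechnique (1996--1997).
\bibitem{HV} L. Hari, N. Visciglia, \emph{Small data scattering for energy-subcritical and
critical nonlinear Klein Gordon equations on product spaces}, arXiv:1603.06762.
\bibitem{IMN} S. Ibrahim, N. Masmoudi, K. Nakanishi, \emph{Scattering threshold for the focusing
nonlinear Klein--Gordon equation}, Anal. PDE 4 (2011).
\bibitem{IP} A. Ionescu, B. Pausader, \emph{Global well-posedness of the energy-critical
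defocusing NLS on $\R\times\T^3$}, Comm. Math. Phys. 312 (2012).
\bibitem{KM} C. Kenig, F. Merle, \emph{Global well-posedness, scattering and blow-up for the
energy-critical focusing non-linear wave equation}, Acta Math. 201 (2008).
\bibitem{KNS} J. Krieger, K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state
energy for the one-dimensional NLKG equation}, Math. Z. 272 (2012).
\bibitem{Lev} H. Levine, \emph{Instability and nonexistence of global solutions to nonlinear wave
equations of the form $Pu_{tt}=-Au+\mathcal F(u)$}, Trans. Amer. Math. Soc. 192 (1974).
\bibitem{Luo} Y. Luo, \emph{Normalized ground states and threshold scattering for focusing NLS on
$\R^d\times\T$ via semivirial-free geometry}, preprint (2022).
\bibitem{NS1} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state energy for the
focusing nonlinear Klein--Gordon equation}, J. Differential Equations 250 (2011).
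\bibitem{NS2} K. Nakanishi, W. Schlag, \emph{Global dynamics above the ground state for the
nonlinear Klein--Gordon equation without a radial assumption}, Arch. Ration. Mech. Anal. 203 (2012).
\bibitem{PS} L. Payne, D. Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic
equations}, Israel J. Math. 22 (1975).
\bibitem{TTV} S. Terracini, N. Tzvetkov, N. Visciglia, \emph{The nonlinear Schr\"odinger equation
ground states on product spaces}, Anal. PDE 7 (2014).
\bibitem{TV} N. Tzvetkov, N. Visciglia, \emph{Well-posedness and scattering for nonlinear
Schr\"odinger equations on $\R^d\times\T$ in the energy space}, Rev. Mat. Iberoam. 32 (2016).
\end{thebibliography}
\end{document}
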